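\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ind}{\operatorname{ind}}

\title{Integral Forms of Two-Row Specht Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

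\begin{document}

\begin{abstract}
We classify the integral forms of the simple rational representations of the
symmetric group labelled by partitions with two rows. The classification holds
for all $(n-k,k)$ and at every prime, including $2$. The $p$-adic forms
correspond to Lipschitz functions on a set of vertices of a hypercube, read off
from the carries in base $p$ addition. For $k<n/2$, the forms over $\Z$
correspond to sequences of $k$ positive integers subject to explicit
divisibility conditions.

The proof replaces tensor space by a family of tilting modules for $SL_2$ on
which each cell module has rank at most one. The morphisms between these modules
act by products of binomial coefficients, and from them we find the image of the
$p$-adic group ring in every two-row representation.
\end{abstract}

\maketitle

\section*{Introduction}

A rational representation of a finite group can always be written over the
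integers, and usually in several inequivalent ways. By the Jordan--Zassenhaus
theorem there are only finitely many of these \emph{integral forms}. Listing
them is an old problem, and it is open for most of the simple modules
$S^\lambda_\Q$ of the symmetric group $\Sn$. We refer to the introduction of
\cite{DH} for an account. For a given $\lambda$ there are four natural questions.
\begin{enumerate}
  \item What is the image of $\Z_p\Sn$ in the endomorphism algebra of
        $S^\lambda_{\Q_p}$?
  \item What are the forms over $\Z_p$ and over $\Z$?
  \item How many are there, up to isomorphism?
  \item Which of them are self-dual?
\end{enumerate}

We answer all four for every partition $\lambda=(n-k,k)$. Tensoring with the
sign representation gives the answers for partitions with two columns.

Put $y=n-2k+1$. For $k<n/2$, we show in Theorem~\ref{thm:global} that the
isomorphism classes of $\Z$-forms of $S^{(n-k,k)}_\Q$ are in bijection with the
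sequences of positive integers $b_0=1,b_1,\ldots,b_k$ such that
\begin{equation}\label{eq:sequences}
  b_i \;\Big|\; \binom{j}{i}\,b_j
  \qquad\text{and}\qquad
  b_j \;\Big|\; \binom{y+j}{j-i}\,b_i
  \qquad\text{for all } 0\le i\le j\le k. \tag{$*$}
\end{equation}
For $k=n/2$ there are $2^{\Pi(k+1)-1}$ classes, where $\Pi(x)$ counts the prime
powers $1<q\le x$.

The answer at a single prime has a more geometric description. Let $C(i)$ be
the set of positions that receive a carry when $i$ is added to $y$ in base $p$,
and regard the sets $C(0),\ldots,C(k)$ as vertices of a hypercube. The classes of
$\Z_p$-forms correspond to the integer functions $g$ on these vertices, up to
additive constants, for which $g(C)-g(C')$ is bounded by the Hamming distance
from $C$ to $C'$ and has the same parity (Theorem~\ref{thm:local}). When $p=2$
and $k=n/2$, one vertex is omitted. If the vertices fill a cube, then the forms
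are counted by the graph homomorphisms from that cube to $\Z$.

\medskip

Craig~\cite{Craig} and Plesken~\cite{Plesken77} classified the forms of
$S^{(n-1,1)}_\Q$. They are indexed by the divisors of $n$, which is the case
$k=1$ of \eqref{eq:sequences}, and Hofmann~\cite{Hofmann} computed their zeta
functions. Hook partitions at odd primes were treated by Plesken
\cite{Plesken83} and by Danz and Hofmann \cite{DH}, who also settled some cases
at the prime $2$. Plesken showed that a multiplicity-free reduction modulo $p$
leads to a \emph{graduated order}, whose lattices are governed by an integer
matrix of exponents \cite{Plesken83}. We use this framework, and our task is to
find the matrix. Eisele~\cite{Eisele} has done so for blocks of defect two. The
two-row modules lie in blocks of unbounded defect and have unboundedly many
composition factors.

Much is known about one particular two-row form, the Specht lattice $Y$. James
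found the composition factors of $Y/pY$ \cite{James}. Its submodules were
described by Kleshchev and Sheth \cite{KS} and, for Temperley--Lieb cell modules
in any mixed characteristic, by Martin, Sen\'ecal and Spencer \cite{MSS}.
K\"unzer and Nebe found the elementary divisors of its Gram matrix \cite{KN}.
These results describe the forms between $pY$ and $Y$ and the position of the
dual of $Y$. Our classification covers all forms, and its proof does not use
them.

The method is to cut a cell module down to pieces of rank one. Spencer
\cite{Spencer} shows that truncation by a tensor product of two Jones--Wenzl
idempotents has this effect, and that the resulting Gram constants are ratios of
binomial coefficients. Those idempotents are defined over $\Z_p$ only for special
numbers of strands. We use the modules $S^aV\otimes\Gamma^bV$ with
$a-b\in\{0,1\}$, where $V$ is the natural module for $SL_2$. They exist in every
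degree and are tilting, as in the work of Cameron and Donkin \cite{CD}. The
divided powers of the determinant and of Cayley's $\Omega$ operator act on them,
and we show that these account for all morphisms.

\medskip

Section~\ref{sec:notation} fixes notation and lists the facts on tilting modules
that we need. Section~\ref{sec:truncation} reduces the problem to the computation
of certain exponents. We study the modules $S^aV\otimes\Gamma^bV$ in
Section~\ref{sec:Q} and evaluate the exponents in Section~\ref{sec:exponents}.
The classification is in Section~\ref{sec:classification}.
Section~\ref{sec:counting} counts the forms in several families and treats
duality, and Section~\ref{sec:further} indicates what remains open.

\section{Notation for Lattices and Tilting Modules}\label{sec:notation}

Throughout, $n\ge2$ and $0\le k\le n/2$. We put
\[
  m=n-2k,\qquad y=m+1 .
\]
We fix a prime $p$, and $v$ denotes the $p$-adic valuation.

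A \emph{$\Z$-form} of $S^{(n-k,k)}_\Q$ is an $\Sn$-stable $\Z$-lattice of full
rank in it. The \emph{$\Z_p$-forms} of $W=S^{(n-k,k)}_{\Q_p}$ are defined in the
same way. These modules are absolutely simple, so two forms are isomorphic if
and only if one is a scalar multiple of the other.

\subsection{Digits and Carries}
We write $a=\sum_{t\ge0}a_tp^t$ for the base $p$ expansion of an integer
$a\ge0$. By Lucas's theorem, $\binom ab$ is prime to $p$ if and only if
$b_t\le a_t$ for all $t$.

\begin{definition}
For $i\ge0$, define $\alpha_t(i)\in\{0,1\}$ by $\alpha_0(i)=0$ and
\[
  y_t+i_t+\alpha_t(i)=(y+i)_t+p\,\alpha_{t+1}(i).
\]
The \emph{carry set} of $i$ is $C(i)=\{t\ge1:\alpha_t(i)=1\}$.
\end{definition}

Equivalently,
\begin{equation}\label{eq:floor}
  \alpha_t(i)=\Big\lfloor\frac{y+i}{p^t}\Big\rfloor
  -\Big\lfloor\frac{y}{p^t}\Big\rfloor-\Big\lfloor\frac{i}{p^t}\Big\rfloor ,
\end{equation}
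and so $|C(i)|=v\binom{y+i}{i}$ by Legendre's formula.

\begin{lemma}\label{lem:carry}
Let $C$ be a finite set of positive integers with indicator function $\alpha$.
Then $C$ is a carry set if and only if, for every $t\ge0$,
\begin{enumerate}[(i)]
  \item $t\notin C$ and $t+1\in C$ imply $y_t\ne0$, and
  \item $t\in C$ and $t+1\notin C$ imply $y_t\ne p-1$.
\end{enumerate}
The least integer with this carry set is then
\[
  i_C=\sum_{t\ge0}\alpha_{t+1}\,(p-y_t-\alpha_t)\,p^t .
\]
The union of two carry sets is a carry set.
\end{lemma}
\begin{proof}
By induction on $t$, we have $C(i)=C$ exactly when $i_t\ge p-y_t-\alpha_t$ for
all $t$ with $\alpha_{t+1}=1$, and $i_t\le p-1-y_t-\alpha_t$ for all $t$ with
$\alpha_{t+1}=0$. The first inequality has a solution in $\{0,\ldots,p-1\}$ if
and only if $y_t+\alpha_t\ge1$. The second has one if and only if
$y_t+\alpha_t\le p-1$. These are conditions (i) and (ii), and taking the least
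digit in each position gives $i_C$.

If the hypothesis of (i) or (ii) holds at $t$ for $C\cup C'$, then it holds at
$t$ for $C$ or for $C'$. This proves the last claim.
\end{proof}

\begin{definition}
Let $\cC_p=\{C(0),C(1),\ldots,C(k)\}$, except that we remove the empty set when
$p=2$ and $k=n/2$. For $C\in\cC_p$, let
\[
  D_C=D^{(n-k+i_C,\;k-i_C)},
\]
a simple $\F_p\Sn$-module in the notation of \cite{James}.
\end{definition}

The only two-row partitions that are not $p$-regular are those of the form
$(j,j)$ at $p=2$. This is the reason for the exception.

\subsection{Tilting Lattices}
Let $G$ be the group scheme $SL_2$ over $\Z_p$, with natural module $V$. A
\emph{$G$-lattice} is a $G$-module that is free of finite rank over $\Z_p$. We
write $X_\Q=X\otimes\Q_p$. A morphism $X\to X'$ of $G$-lattices is the same as an
$\mathfrak{sl}_2$-linear map $X_\Q\to X'_\Q$ that takes $X$ into $X'$.

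The symmetric power $S^aV$ is the induced module of highest weight $a$. The
divided power $\Gamma^aV\cong(S^aV)^*$ is the Weyl module. A \emph{good
filtration} is one whose quotients are symmetric powers of $V$. A $G$-lattice is
\emph{tilting} if it and its dual both have good filtrations. We use three
standard facts.

\begin{enumerate}[(T1)]
  \item For each $a\ge0$ there is a unique indecomposable tilting lattice $T(a)$
  of highest weight $a$, and its endomorphism ring is local. Every tilting
  lattice is a direct sum of such lattices, with uniquely determined
  multiplicities. The lattice $V^{\otimes n}$ is tilting. See
  \cite[Chapter II.E]{Jantzen}.
  \item The map $\Z_p\Sn\to\End_G(V^{\otimes n})$ is surjective \cite{DP}.
  \item For $0\le j\le n/2$, the lattice $T(n-2j)$ is a summand of
  $V^{\otimes n}$ if and only if $(n-j,j)$ is $p$-regular. Its multiplicity is
  then $\dim D^{(n-j,j)}$. The projection onto one such summand is a primitive
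  idempotent belonging to $D^{(n-j,j)}$. See \cite{Donkin,Erdmann}.
\end{enumerate}

For a $G$-lattice $X$, let $H(X)\subseteq X_\Q$ be the space of highest weight
vectors of weight $m$. This is an additive functor of $X$. By Schur--Weyl duality
$H(V^{\otimes n})=W$, and $Y=W\cap V^{\otimes n}$ is the Specht lattice over
$\Z_p$.

\section{Truncating to Rank One}\label{sec:truncation}

\begin{definition}
A $G$-lattice $X$ is \emph{thin} if $\dim H(X)=1$. We then write $c_X$ for a
generator of $H(X)\cap X$. For thin $X$ and $X'$, the \emph{exponent}
$\mu(X,X')$ is the least value of $v(\lambda)$ such that
$\varphi(c_X)=\lambda c_{X'}$ for some $\varphi\in\Hom_G(X,X')$.
\end{definition}

The exponent is a non-negative integer. It is finite because $X_\Q$ and $X'_\Q$
are semisimple and share the simple module of highest weight $m$.

\begin{lemma}\label{lem:thin}
Let $X$, $X'$, $X''$, $T$ and $T'$ be thin.
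\begin{enumerate}[(i)]
  \item $\mu(X,X'')\le\mu(X,X')+\mu(X',X'')$.
  \item If $T$ is a summand of $X$ and $T'$ is a summand of $X'$, then
        $\mu(X,X')=\mu(T,T')$.
  \item If $T$ and $T'$ are indecomposable and tilting, then $T\cong T'$ if and
        only if $\mu(T,T')=\mu(T',T)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows by composing morphisms. In (ii), the complements of $T$ and $T'$
are killed by $H$. The inclusions and projections therefore identify $c_X$ with
$c_T$, and $c_{X'}$ with $c_{T'}$, up to units.

In (iii), an isomorphism clearly makes both exponents vanish. Conversely, if
they vanish, then some composite $T\to T'\to T$ multiplies $c_T$ by a unit. The
action on $c_T$ gives a surjective ring homomorphism $\End_G(T)\to\F_p$, whose
kernel is the unique maximal ideal. The composite lies outside this ideal and so
is invertible. Hence $T$ is a summand of $T'$, and $T\cong T'$.
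\end{proof}

Fix a decomposition $V^{\otimes n}=\bigoplus_sT_s$ into indecomposables, and put
$Y_s=H(T_s)\cap T_s$. Then $Y=\bigoplus_sY_s$. Let $\Lambda$ be the image of
$\Z_p\Sn$ in $\End(W)$.

\begin{proposition}\label{prop:graduated}
Suppose that $\dim H(T_s)\le1$ for all $s$. Then
\[
  \Lambda=\bigoplus_{s,s'}p^{\mu(T_s,T_{s'})}\Hom_{\Z_p}(Y_s,Y_{s'}),
\]
where $s$ and $s'$ run over the thin summands. The $\Z_p$-forms of $W$ are
exactly the lattices $\bigoplus_sp^{h_s}Y_s$ with $h_s\in\Z$ and
$h_{s'}\le h_s+\mu(T_s,T_{s'})$ for all $s,s'$.
\end{proposition}
\begin{proof}
By (T2), $\Lambda$ is the image of $\bigoplus_{s,s'}\Hom_G(T_s,T_{s'})$, which
gives the first claim. In particular, $\Lambda$ contains the projection onto each
$Y_s$. Every form is thus the direct sum of its intersections with the lines
$\Q_pY_s$. The inequalities say that such a sum is stable under $\Lambda$.
\end{proof}

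We will see that the hypothesis always holds. By Lemma~\ref{lem:thin}(ii), we
may then compute the exponents in any thin lattices that have the $T_s$ as
summands.

\section{Products of Symmetric and Divided Powers}\label{sec:Q}

\subsection{The Modules}
For $d\ge0$, let
\[
  Q_d=S^{\lceil d/2\rceil}V\otimes\Gamma^{\lfloor d/2\rfloor}V .
\]
By the Clebsch--Gordan rule, $(Q_d)_\Q$ is the direct sum of the simple modules
of highest weight $r$, for $0\le r\le d$ and $r\equiv d\pmod2$, each taken once.
We call these its \emph{components}.

Over a field, the next lemma is a special case of the results of \cite{CD}. We
include the short argument over $\Z_p$.

\begin{lemma}\label{lem:tilting}
The lattice $Q_d$ is tilting and has $T(d)$ as a summand.
\end{lemma}
\begin{proof}
Let $B$ be the Borel subgroup for which $S^aV=\ind_B^G(a)$, and suppose that
$a\ge b-1$. The tensor identity gives
\[
  S^aV\otimes\Gamma^bV\cong\ind_B^G\big(a\otimes\Gamma^bV\big).
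\]
The $B$-module on the right has a filtration with quotients of rank one and
weights $c=a-b,a-b+2,\ldots,a+b$. All of these satisfy $c\ge-1$, so
$R^1\ind_B^G(c)=H^1(\mathbb P^1,\mathcal O(c))=0$. Also $\ind_B^G(c)$ is $S^cV$
for $c\ge0$ and is zero for $c=-1$. Hence $S^aV\otimes\Gamma^bV$ has a good
filtration.

This applies both to $Q_d$ and to its dual
$S^{\lfloor d/2\rfloor}V\otimes\Gamma^{\lceil d/2\rceil}V$, so $Q_d$ is tilting.
Its highest weight is $d$, and the last claim follows from (T1).
\end{proof}

It follows that $\dim H(T(d))\le1$ for every $d$. So
Proposition~\ref{prop:graduated} applies.

\subsection{Raising and Lowering Morphisms}
We realise the $Q_d$ inside $\Q_p[x_1,x_2,z_1,z_2]$. Here $(x_1,x_2)$ and
$(z_1,z_2)$ are standard bases for two copies of $V$, with $x_1$ and $z_1$ of
weight $1$. For a polynomial or an operator $f$, write $f^{(s)}=f^s/s!$. The
lattice $S^aV\otimes\Gamma^bV$ has as a basis the monomials
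\[
  x_1^{a_1}x_2^{a_2}z_1^{(b_1)}z_2^{(b_2)},\qquad a_1+a_2=a,\quad b_1+b_2=b .
\]

Multiplication by the determinant $\omega$ commutes with $\mathfrak{sl}_2$, and
so does Cayley's operator $\Omega$, where
\[
  \omega=x_1z_2-x_2z_1,\qquad
  \Omega=\partial_{x_1}\partial_{z_2}-\partial_{x_2}\partial_{z_1}.
\]
Their divided powers are
\begin{equation}\label{eq:divided}
  \omega^{(s)}=\sum_{t=0}^s(-1)^tx_1^{s-t}x_2^{t}\,z_1^{(t)}z_2^{(s-t)},
  \qquad
  \Omega^{(s)}=\sum_{t=0}^s(-1)^t\partial_{x_1}^{(s-t)}\partial_{x_2}^{(t)}\,
  \partial_{z_1}^{t}\partial_{z_2}^{s-t}.
\end{equation}
The divided power algebra in $z_1,z_2$ is closed under products and under
ordinary derivatives. The polynomial ring $\Z_p[x_1,x_2]$ is closed under divided
derivatives. We therefore have morphisms of $G$-lattices
\[
  \omega^{(s)}:Q_d\to Q_{d+2s},\qquad \Omega^{(s)}:Q_{d+2s}\to Q_d .
\]

For $r,i\ge0$, define
\[
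  u_{r,i}=\omega^{(i)}\,x_1^{\lceil r/2\rceil}z_1^{(\lfloor r/2\rfloor)}
  \in Q_{r+2i}.
\]

\begin{lemma}\label{lem:action}
The vector $u_{r,i}$ generates the lattice of highest weight vectors of weight
$r$ in $Q_{r+2i}$. Moreover,
\[
  \omega^{(s)}u_{r,i}=\binom{i+s}{i}u_{r,i+s},\qquad
  \Omega^{(s)}u_{r,i}=
  \begin{cases}
    \binom{r+1+i}{s}u_{r,i-s}& s\le i,\\
    0& s>i.
  \end{cases}
\]
\end{lemma}
\begin{proof}
Since $u_{r,0}$ is a highest weight vector of weight $r$, so is $u_{r,i}$. The
lattice of such vectors has rank one. By \eqref{eq:divided}, the basis element
$x_1^{\lceil r/2\rceil+i}z_1^{(\lfloor r/2\rfloor)}z_2^{(i)}$ has coefficient $1$
in $u_{r,i}$, so $u_{r,i}$ generates it.

The formula for $\omega^{(s)}$ is immediate. For a homogeneous polynomial $f$,
the product rule gives
\[
  \Omega(\omega f)=\omega\,\Omega f+(\deg f+2)f .
\]
As $\Omega u_{r,0}=0$, induction gives
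$\Omega(\omega^iu_{r,0})=i(r+1+i)\,\omega^{i-1}u_{r,0}$. Thus
$\Omega u_{r,i}=(r+1+i)u_{r,i-1}$ for $i\ge1$, and we iterate.
\end{proof}

The following basis is of the kind constructed for general tilting modules by
Andersen, Stroppel and Tubbenhauer \cite{AST}. In our case it can be written down
and checked directly.

\begin{proposition}\label{prop:basis}
Let $d\equiv d'\pmod2$. The morphisms
\[
  \varphi_r=\omega^{((d'-r)/2)}\,\Omega^{((d-r)/2)},
  \qquad 0\le r\le\min\{d,d'\},\quad r\equiv d\pmod 2,
\]
form a $\Z_p$-basis of $\Hom_G(Q_d,Q_{d'})$.
\end{proposition}
\begin{proof}
Their number is the rank of $\Hom_G(Q_d,Q_{d'})$, so it suffices to show that
they span. Every morphism kills the components of highest weight greater than
$\min\{d,d'\}$. Suppose that $\varphi$ kills the components of highest weight
greater than $r$. We will subtract a $\Z_p$-multiple of $\varphi_r$ so that the
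component of highest weight $r$ is killed as well. Downward induction on $r$ then
completes the proof.

Note that $\varphi_r$ factors through $Q_r$, so it too kills the components of
highest weight greater than $r$. Put $i=(d-r)/2$ and $i'=(d'-r)/2$, and let
\[
  w=x_1^{\lceil r/2\rceil}x_2^{i}\,z_1^{(\lfloor r/2\rfloor+i)}\in Q_d .
\]
This vector has weight $r$. It does not involve $z_2$, so \eqref{eq:divided}
gives $\Omega^{(i)}w=(-1)^iu_{r,0}$. Hence $\varphi_r(w)=(-1)^iu_{r,i'}$.

The vector $\varphi(w)$ has weight $r$ and lies in the sum of the components of
highest weight at most $r$. It is therefore zero or a highest weight vector. By
Lemma~\ref{lem:action}, $\varphi(w)=\lambda u_{r,i'}$ for some $\lambda\in\Z_p$.

Now $\psi=\varphi-(-1)^i\lambda\varphi_r$ kills $w$ and all components of highest
weight greater than $r$. Since $w$ has weight $r$, it has no part in the
components of highest weight less than $r$. Its part in the component of highest
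weight $r$ is non-zero, because $\varphi_r(w)\ne0$. Thus $\psi$ kills a non-zero
vector of that simple component, and hence the whole component.
\end{proof}

\section{The Exponent Matrix}\label{sec:exponents}

For $i\ge0$ the lattice $Q_{m+2i}$ is thin, with generator $u_{m,i}$. Write
\[
  \mu(i,j)=\mu(Q_{m+2i},Q_{m+2j}).
\]
In this section $i$ and $j$ are arbitrary, and need not be bounded by $k$.

Apply the basis of Proposition~\ref{prop:basis} to $u_{m,i}$. The morphisms
$\varphi_r$ with $r<m$ kill it. For $r=m+2s$, Lemma~\ref{lem:action} gives
\[
  \varphi_{m+2s}(u_{m,i})=\binom{y+i}{y+s}\binom{j}{s}u_{m,j}.
\]
Therefore
\begin{equation}\label{eq:min}
  \mu(i,j)=\min_{0\le s\le\min\{i,j\}}
  \left(v\binom{y+i}{y+s}+v\binom{j}{s}\right).
\end{equation}

\begin{theorem}\label{thm:exponent}
For all $i,j\ge0$ we have $\mu(i,j)=|C(i)\setminus C(j)|$.
\end{theorem}
\begin{proof}
For $a\ge b\ge0$ and $t\ge1$, put
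\[
  \beta_t(a,b)=\Big\lfloor\frac a{p^t}\Big\rfloor
  -\Big\lfloor\frac b{p^t}\Big\rfloor-\Big\lfloor\frac{a-b}{p^t}\Big\rfloor\ge0 ,
\]
so that $v\binom ab=\sum_t\beta_t(a,b)$. By \eqref{eq:floor}, for $s\le i$,
\begin{equation}\label{eq:beta}
  \beta_t(y+i,y+s)-\beta_t(i,s)=\alpha_t(i)-\alpha_t(s).
\end{equation}

\medskip\noindent
\textbf{Step 1.} \textit{We have $\mu(i,j)\ge|C(i)\setminus C(j)|$.}

Let $s\le\min\{i,j\}$. Equation \eqref{eq:beta} and its counterpart for $j$ give
\[
  \beta_t(y+i,y+s)\ge\alpha_t(i)-\alpha_t(s),\qquad
  \beta_t(j,s)\ge\alpha_t(s)-\alpha_t(j).
\]
The sum of the two left-hand sides is therefore at least $1$ for every
$t\in C(i)\setminus C(j)$. It is non-negative for every other $t$. Now sum over
$t$ and use \eqref{eq:min}.

\medskip\noindent
\textbf{Step 2.} \textit{We have $\mu(i,j)-\mu(j,i)=|C(i)|-|C(j)|$.}

Summing \eqref{eq:beta} over $t$ gives
$v\binom{y+i}{y+s}-v\binom is=|C(i)|-|C(s)|$, and similarly for $j$. So for each
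$s$, the term of \eqref{eq:min} for $(i,j)$ exceeds the term for $(j,i)$ by
$|C(i)|-|C(j)|$.

\medskip\noindent
\textbf{Step 3.} \textit{If $C(i)\subseteq C(j)$, then $\mu(i,j)=0$.}

Set $\gamma_t=0$ for all $t$ greater than every element of $C(j)\cup\{0\}$, and
define the remaining $\gamma_t$ downwards by
\[
  \gamma_t=
  \begin{cases}
    \alpha_t(j)&\text{if }\gamma_{t+1}=1,\\
    \alpha_t(i)&\text{if }\gamma_{t+1}=0 .
  \end{cases}
\]
This rule then holds for all $t\ge0$. We have
$\alpha_t(i)\le\gamma_t\le\alpha_t(j)$ for all $t$, and in particular
$\gamma_0=0$. Put
\[
  s_t=\gamma_{t+1}(p-y_t-\gamma_t),\qquad s=\sum_ts_tp^t .
\]

Suppose that $\gamma_{t+1}=1$. Then $\alpha_{t+1}(j)=1$ and
$\gamma_t=\alpha_t(j)$, so $y_t+j_t+\gamma_t\ge p$. Hence $0\le s_t\le j_t$, and
$y_t+s_t+\gamma_t=p$.

Suppose that $\gamma_{t+1}=0$. Then $s_t=0$, $\alpha_{t+1}(i)=0$ and
$\gamma_t=\alpha_t(i)$. Hence
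\[
  y_t+s_t+\gamma_t\le y_t+i_t+\alpha_t(i)=(y+i)_t\le p-1 .
\]

It follows that the $s_t$ are the digits of $s$, and that the $\gamma_t$ are the
carries in the sum $y+s$. In both cases $s_t\le j_t$ and $(y+s)_t\le(y+i)_t$.
Thus $s\le\min\{i,j\}$, and by Lucas's theorem both binomial coefficients in
\eqref{eq:min} are prime to $p$.

\medskip\noindent
\textbf{Step 4.} \textit{We have $\mu(i,j)\le|C(i)\setminus C(j)|$.}

By Lemma~\ref{lem:carry} there is an $l\ge0$ with $C(l)=C(i)\cup C(j)$. Step 3
gives $\mu(i,l)=\mu(j,l)=0$. Step 2 then gives
\[
  \mu(l,j)=|C(l)|-|C(j)|=|C(i)\setminus C(j)| .
\]
Finally, $\mu(i,j)\le\mu(i,l)+\mu(l,j)$ by Lemma~\ref{lem:thin}(i).
\end{proof}

We can now identify the indecomposable tilting lattices that contribute to $W$.

\begin{corollary}\label{cor:thin}
The thin indecomposable tilting lattices are the $T_C=T(m+2i_C)$, where $C$ runs
over the carry sets. They satisfy $\mu(T_C,T_{C'})=|C\setminus C'|$.
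\end{corollary}
\begin{proof}
In a decomposition of $Q_{m+2i}$ into indecomposables, exactly one summand is
thin. Call it $T^i$. By Lemma~\ref{lem:thin} and Theorem~\ref{thm:exponent},
\[
  \mu(T^i,T^j)=|C(i)\setminus C(j)| ,
\]
and $T^i\cong T^j$ if and only if $C(i)=C(j)$.

Any thin $T(a)$ has $a=m+2j$ for some $j\ge0$. It is a summand of $Q_{m+2j}$ by
Lemma~\ref{lem:tilting}, so it is isomorphic to $T^j$. It remains to show that
$T^i\cong T(m+2i)$ when $i=i_C$. By considering weights, $T^i\cong T(m+2j)$ for
some $0\le j\le i$. Then $T^i\cong T^j$, so $C(j)=C$, and the minimality of $i_C$
gives $j=i$.
\end{proof}

\section{Classification of the Forms}\label{sec:classification}

\subsection{Forms over $\Z_p$}
A carry set $C$ is one of $C(0),\ldots,C(k)$ exactly when $i_C\le k$, that is,
when $m+2i_C\le n$. By (T3) and Corollary~\ref{cor:thin}, the thin summands of
$V^{\otimes n}$ are therefore the $T_C$ with $C\in\cC_p$. The multiplicity of
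$T_C$ is $\dim D_C$. Let $Y_C$ be the sum of the $Y_s$ over the summands
$T_s\cong T_C$. Then
\[
  Y=\bigoplus_{C\in\cC_p}Y_C,\qquad \operatorname{rank}Y_C=\dim D_C .
\]
This recovers James's two-row decomposition numbers.

\begin{theorem}\label{thm:local}
Let $p$ be any prime and $0\le k\le n/2$.
\begin{enumerate}[(i)]
  \item The image of $\Z_p\Sn$ in $\End(S^{(n-k,k)}_{\Q_p})$ is
  \[
    \Lambda=\bigoplus_{C,C'\in\cC_p}p^{|C\setminus C'|}\Hom_{\Z_p}(Y_C,Y_{C'}).
  \]
  \item The $\Z_p$-forms are exactly the lattices
  $L_h=\bigoplus_Cp^{h(C)}Y_C$, where $h:\cC_p\to\Z$ satisfies
  \begin{equation}\label{eq:h}
    h(C')-h(C)\le|C\setminus C'|\qquad\text{for all }C,C'\in\cC_p .
  \end{equation}
  Two of them are isomorphic if and only if the functions differ by a constant.
  \item Put $g(C)=2h(C)+|C|$. This identifies the isomorphism classes of
  $\Z_p$-forms with the functions $g:\cC_p\to\Z$, up to additive constants, such
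  that for all $C,C'\in\cC_p$,
  \[
    |g(C)-g(C')|\le|C\mathbin{\triangle}C'|
    \qquad\text{and}\qquad
    g(C)-g(C')\equiv|C\mathbin{\triangle}C'|\pmod2 .
  \]
\end{enumerate}
\end{theorem}
\begin{proof}
Insert the exponents of Corollary~\ref{cor:thin} into
Proposition~\ref{prop:graduated}. This gives (i). Isomorphic summands have
exponent zero in both directions, so $h_s$ depends only on the isomorphism class
of $T_s$. Isomorphic forms are proportional, and (ii) follows.

For (iii), use the identity
$2|C\setminus C'|+|C'|-|C|=|C\mathbin{\triangle}C'|$. It shows that \eqref{eq:h}
is equivalent to $g(C')-g(C)\le|C\mathbin{\triangle}C'|$. The parity condition
says that $g(C)-|C|$ is constant modulo $2$. After adding a constant to $g$, this
is the condition that $h$ is integer valued.
\end{proof}

The sublattices of $Y$ are the $L_h$ with $h\ge0$. The Solomon zeta function of
$Y$ is therefore
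\[
  \sum_{L\subseteq Y}[Y:L]^{-s}
  =\sum_{h}p^{-s\sum_Ch(C)\dim D_C},
\]
where $h$ runs over the non-negative solutions of \eqref{eq:h}.

\begin{example}\label{eg:96}
Let $(n-k,k)=(9,6)$ and $p=3$, so that $y=4$ has digits $y_0=y_1=1$. The members
of $\cC_3$ and their exponents $|C\setminus C'|$ are as follows, with $C$ indexing
the rows.
\[
\begin{array}{c|cc|cccc}
  C & i_C & D_C & \emptyset & \{1\} & \{2\} & \{1,2\}\\\hline
  \emptyset & 0 & D^{(9,6)}  & 0&0&0&0\\
  \{1\}     & 2 & D^{(11,4)} & 1&0&1&0\\
  \{2\}     & 6 & D^{(15)}   & 1&1&0&0\\
  \{1,2\}   & 5 & D^{(14,1)} & 2&1&1&0
\end{array}
\]
The four sets form a square, and $g$ must change by $\pm1$ along each edge. There
are six such functions with $g(\emptyset)=0$, so there are six classes of
$\Z_3$-forms.
\end{example}

One special case can be counted at once.

\begin{lemma}\label{lem:chain}
If $\cC_p$ is a chain $C_0\subset C_1\subset\cdots\subset C_r$, then the number of
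classes of $\Z_p$-forms is $\prod_{l=1}^r(1+|C_l\setminus C_{l-1}|)$.
\end{lemma}
\begin{proof}
Hamming distance is additive along a chain, so the conditions on $g$ follow from
those for consecutive sets. The differences $g(C_l)-g(C_{l-1})$ can be chosen
independently, in $1+|C_l\setminus C_{l-1}|$ ways each.
\end{proof}

\subsection{Forms over $\Z$}
A $\Z$-form is determined by its completions. These may be prescribed
arbitrarily, provided that almost all of them are the completed Specht lattices.
Scaling by a prime $p$ changes only the completion at $p$. Hence the set of
classes of $\Z$-forms is the product over $p$ of the sets of classes of
$\Z_p$-forms. All but finitely many of these sets have one element, since
$\cC_p=\{\emptyset\}$ for $p>y+k$.

\begin{theorem}\label{thm:global}
\begin{enumerate}[(i)]
  \item Let $k<n/2$. The isomorphism classes of $\Z$-forms of $S^{(n-k,k)}_\Q$
  are in bijection with the sequences of positive integers
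  $b_0=1,b_1,\ldots,b_k$ satisfying \eqref{eq:sequences}. The form attached to a
  sequence has completion $L_h$ at $p$, where $h(C(i))=-v(b_i)$.
  \item Let $k=n/2$. Then $S^{(k,k)}_\Q$ has exactly $2^{\Pi(k+1)-1}$ classes of
  $\Z$-forms, where $\Pi(x)$ is the number of prime powers $1<q\le x$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Fix $p$. By Theorems~\ref{thm:exponent} and~\ref{thm:local}, the classes of
$\Z_p$-forms correspond to the integer sequences $h_0=0,h_1,\ldots,h_k$ with
\begin{equation}\label{eq:hij}
  h_j-h_i\le\mu(i,j)\qquad\text{for all }0\le i,j\le k .
\end{equation}
Indeed, these inequalities force $h_i=h_j$ when $C(i)=C(j)$. We claim that they
are equivalent to
\begin{equation}\label{eq:twotypes}
  h_j-h_i\le v\binom ji,\qquad h_i-h_j\le v\binom{y+j}{j-i}
  \qquad\text{for all }0\le i\le j\le k .
\end{equation}
For $i\le j$, the right-hand sides of \eqref{eq:twotypes} are the terms $s=i$ in
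the formula \eqref{eq:min} for $\mu(i,j)$ and $\mu(j,i)$. So \eqref{eq:hij}
implies \eqref{eq:twotypes}. Conversely, for any $i,j$ and $s\le\min\{i,j\}$, the
inequalities \eqref{eq:twotypes} give
\[
  h_j-h_i=(h_s-h_i)+(h_j-h_s)\le v\binom{y+i}{y+s}+v\binom js .
\]
Taking the minimum over $s$ gives \eqref{eq:hij}.

The case $i=0$ of \eqref{eq:twotypes} shows that
$0\le-h_j\le v\binom{y+j}{j}$. We may therefore define positive integers $b_j$ by
$v(b_j)=-h_j$ at each prime. The conditions \eqref{eq:twotypes} at all primes
together are exactly \eqref{eq:sequences}.

(ii) Here $y=1$, so $C(i)=\{1,\ldots,v(i+1)\}$. The sets $C(0),\ldots,C(k)$ form a
chain with $\lfloor\log_p(k+1)\rfloor$ steps, each of size one. For $p=2$ the
first step is removed. By Lemma~\ref{lem:chain} each remaining step contributes a
factor $2$. Finally, $\sum_p\lfloor\log_p(k+1)\rfloor=\Pi(k+1)$.
\end{proof}

\begin{example}
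The module $S^{(2,2)}_\Q$ has two classes of forms. They are the root and weight
lattices of type $A_2$. The module $S^{(3,3)}_\Q$ has four. This agrees with the
theorem of Craig and Plesken for the four divisors of $6$, since $S^{(3,3)}_\Q$ is
obtained from $S^{(5,1)}_\Q$ by the sign and an outer automorphism of
$\mathfrak S_6$.

For the partition $(9,6)$ of Example~\ref{eg:96}, each of the primes $2$, $5$ and
$7$ gives two classes, and each larger prime gives one. There are thus $48$
classes of $\Z$-forms.
\end{example}

\section{Class Numbers and Duality}\label{sec:counting}

\subsection{Large Primes and Short Second Rows}
The first two examples are small cases, of the kind covered by the methods of
\cite{Plesken83}. We include them to show how the classification is used.

\begin{example}
Suppose that $p>k$ and $k<n/2$. At most one of $y+1,\ldots,y+k$ is divisible by
$p$. If none is, then $\cC_p=\{\emptyset\}$. If one is, with valuation $e$, then
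$\cC_p=\{\emptyset,\{1,\ldots,e\}\}$. The number of classes of $\Z_p$-forms is
therefore
\[
  1+v\big((y+1)(y+2)\cdots(y+k)\big).
\]
\end{example}

\begin{example}
Let $k=2$ and $n\ge5$, so that $y=n-3$. Odd primes are covered by the previous
example. For $p=2$ we have $|C(2)|=v\binom{n-1}{2}$. Also $C(1)=\emptyset$ when
$n$ is odd, and $C(1)=C(2)\sqcup\{1\}$ when $n$ is even. By
Lemma~\ref{lem:chain}, the number of classes of $\Z$-forms of $S^{(n-2,2)}_\Q$ is
the number of divisors of $\binom{n-1}2$ for odd $n$, and twice that number for
even $n$.
\end{example}

\subsection{Generic Digits}
When the digits of $y$ avoid $0$ and $p-1$, the carries are independent and the
number of forms is much larger.

\begin{corollary}\label{cor:cube}
Let $p$ be odd, let $r\ge1$ and let $k=p^r-1$. Suppose that
$y_0,\ldots,y_{r-1}\notin\{0,p-1\}$ and $y_r\ne p-1$. Then the classes of
$\Z_p$-forms of $S^{(n-k,k)}_{\Q_p}$ are in bijection with the functions
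$g:\{0,1\}^r\to\Z$ that vanish at the origin and change by $\pm1$ along every
edge.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:carry}, every $C\subseteq\{1,\ldots,r\}$ is a carry set, with
$i_C<p^r$. Conversely, if $i<p^r$ then there is no carry out of position $r$,
because $y_r\ne p-1$. So $\cC_p$ is the whole cube. On the whole cube, the
conditions of Theorem~\ref{thm:local}(iii) follow from those along the edges.
\end{proof}

For $r=1,2,3,4$ there are $2$, $6$, $38$ and $990$ such functions. Galvin
\cite{Galvin} proved that their number is $(2e+o(1))\,2^{2^{r-1}}$ as
$r\to\infty$, where $e$ is the base of the natural logarithm. Along this family,
the logarithm of the number of $\Z_p$-forms is thus of order $k^{\log_p2}$.

\subsection{Self-Dual Forms}
Fix a non-zero invariant bilinear form on $W$, and write $L^\#$ for the dual
lattice of $L$. It is isomorphic to the dual module of $L$. Let $h_L$ and $g_L$ be
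the functions attached to a form $L$ by Theorem~\ref{thm:local}.

\begin{proposition}\label{prop:dual}
The function $g_L+g_{L^\#}$ is constant. Consequently, a self-dual $\Z_p$-form
exists if and only if all members of $\cC_p$ have sizes of the same parity. It is
then unique up to isomorphism.
\end{proposition}
\begin{proof}
Let $L'\subseteq L$ be forms. Applying a primitive idempotent from (T3) shows that
$D_C$ has multiplicity $h_{L'}(C)-h_L(C)$ in $L/L'$. The finite module
$L'^{\#}/L^\#$ is dual to $L/L'$, and simple $\F_p\Sn$-modules are self-dual. So
$h_L+h_{L^\#}=h_{L'}+h_{L'^\#}$. Any two forms contain a common form, and hence
the function $c=h_L+h_{L^\#}$ does not depend on $L$.

For fixed $C$, the function $C'\mapsto|C\setminus C'|$ satisfies \eqref{eq:h}. The
maximum of $h_L(C')-h_L(C)$ over all forms $L$ is therefore $|C\setminus C'|$.
Replacing $L$ by $L^\#$ gives
\[
  |C\setminus C'|=c(C')-c(C)+|C'\setminus C| .
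\]
Thus $c(C)+|C|$ is constant, and it equals $\tfrac12(g_L+g_{L^\#})$.

It follows that $L\cong L^\#$ if and only if $g_L$ is constant. A constant function
meets the conditions of Theorem~\ref{thm:local}(iii) exactly when all $|C|$ have
the same parity.
\end{proof}

The existence of self-dual forms depends only on the composition factors of
$Y^\#/Y$. These were determined in \cite{KN}, and we claim no priority for the
existence statement below. We derive it because it follows quickly.

\begin{corollary}
The module $S^{(n-k,k)}_\Q$ has a self-dual $\Z$-form exactly in the following
cases:
\begin{enumerate}[(i)]
  \item $k=0$;
  \item $k=1$, and $n=2$ or $n$ is a square;
  \item $k=2$, and both $n-2$ and $(n-1)/2$ are squares.
\end{enumerate}
The self-dual form is unique up to isomorphism.
\end{corollary}
\begin{proof}
A $\Z$-form is self-dual if and only if all of its completions are, so uniqueness
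follows from Proposition~\ref{prop:dual}.

Suppose that $k=n/2$. For $k=1$ the module has dimension one. For $k\ge2$ the
family $\cC_3$ contains both $\emptyset$ and $\{1\}$, so there is no self-dual
form. This agrees with the list.

Now let $k<n/2$. Then $\emptyset\in\cC_p$ for all $p$, and
$|C(i)|=v\binom{y+i}i$. So a self-dual form exists if and only if $\binom{y+i}i$
is a square for every $i\le k$. For $k\le2$ this gives the stated conditions.

Suppose that $k\ge3$. Then $y+1$ and $\binom{y+3}3$ are squares. It is classical
that for $N\ge3$ the number $\binom N3$ is a square only when $N\in\{3,4,50\}$
\cite{Meyl,Watson}. Since $y\ge1$, this leaves $y+1\in\{2,48\}$, and neither is a
square.
\end{proof}

\section{Further Work}\label{sec:further}

\subsection{Hecke Algebras}
We have treated only the symmetric group. The modules $Q_d$ have natural analogues
for the quantum group of $\mathfrak{sl}_2$. For the Temperley--Lieb algebra over a
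discrete valuation ring, we expect a similar exponent matrix in which each carry
is weighted by the valuation of a cyclotomic polynomial. We have not proved this.

\subsection{Other Partitions}
The classification of forms remains open for general partitions. Our argument
needs every indecomposable tilting module to contain the relevant highest weight
at most once, and this fails in higher rank. Even when it holds, it is not clear
how much of the structure found here persists.

\begin{question}
Suppose that the reduction of $S^\lambda_\Q$ modulo $p$ is multiplicity-free. When
can its composition factors be labelled by finite sets in such a way that the
exponent matrix is $|C\setminus C'|$?
\end{question}

\end{document}
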